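# Exact fugacity and scaling limit of the multi-channel resonant-level model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Coulomb-gas representation of the multi-channel resonant-level model is derived from the fermionic Hamiltonian itself, for general bands and arbitrary repulsions. The fugacity, which bosonization leaves undetermined, is obtained in closed form. When the hybridization has dimension below 1/2, the full partition function and the ground-state energy are proved to converge to those of the gas. The result fixes the low-energy scale and the slope of the Fermi-liquid–non-Fermi-liquid boundary without adjustable parameters.

---

The multi-channel resonant-level (MCRL) model [1] is one of the simplest systems that pass from Fermi-liquid (FL) to non-FL behavior. Zhang, Su and Yu [2] reduced its partition function to a Coulomb gas of the Anderson–Yuval type [3]. Such a gas is specified by two numbers, an exponent $1+\gamma$ and a fugacity. Bosonization gives the first in the Born approximation, with the exact phase shifts inserted afterwards. It gives the second only up to a cutoff-dependent factor.

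The exponent has since been well tested [4–6], but the fugacity has remained unsettled. Borda, Schiller and Zawadowski [5] found that neither of the two usual prescriptions works for all channel numbers. Camacho, Schmitteckert and Carr [6] proposed an exact formula for the low-energy scale of one lattice channel, based on a decoupling assumption and a cutoff matched at zero interaction. For two channels, lattice simulations [7,8] differ from the field-theory scale by 5%. The amplitude for a single pair of flips at zero temperature is known from X-ray edge theory [9]. We know of no exact result of this kind for the MCRL partition function, and of no proof that the lattice model converges to the gas.

In this paper we obtain both. We first show that the bands can be discretized with an error that is uniform in the hybridization. We then compute the low-lying matrix elements of the discretized model exactly, and control all the others by an induction on the energy scale. This gives the asymptotic weight of any number of flips at arbitrary repulsion, and the scaling limit of the full partition function for $\gamma<0$. The use of finite-size form factors to find amplitudes, and their relation to vertex operators, follows Refs. [10,11]. A ground-state estimate related to our discretization bound appears in Ref. [12].

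The Hamiltonian is

$$H=\sum_{l=0}^{N-1}\Big[\hat h_l+V_l\,c_l^\dagger c_l\,(d^\dagger d-\tfrac12)\Big]+\epsilon_d\,d^\dagger d+t\,(d^\dagger c_0+c_0^\dagger d),\qquad V_l>0. \tag{1}$$

Here $\hat h_l$ is the second quantization of a bounded one-particle operator $h_l$, and $c_l$ annihilates a normalized orbital $\phi_l$. The Fermi level is zero. We assume only that the local density of states of $\phi_l$ is positive and Hölder continuous near zero, so asymmetric bands and bound states are allowed. Continuous bands are limits of finite ones at fixed $t$ and inverse temperature $\beta$. Constants $C$ depend on the bands and the $V_l$, and on other quantities only where indicated.

For one channel, put $h_\pm=h\pm\frac V2|\phi\rangle\langle\phi|$ and $1/g(z)=\langle\phi|(z-h)^{-1}|\phi\rangle$. The spectral shift function $0\le\xi\le1$ is defined by

$$D(z)\equiv\frac{g(z)-V/2}{g(z)+V/2}=\exp\int\frac{\xi(\epsilon)\,d\epsilon}{\epsilon-z}. \tag{2}$$

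It has compact support and is Hölder continuous near zero. The number $x=\xi(0)$ lies in $(0,1)$, and $\pi x$ is the exact phase shift. We also need the finite numbers

$$J=\lim_{\eta\to0}\Bigg[\iint\limits_{\substack{\epsilon<0<\epsilon'\\ \max(-\epsilon,\epsilon')>\eta}}\frac{\xi(\epsilon)\xi(\epsilon')}{(\epsilon'-\epsilon)^2}\,d\epsilon\,d\epsilon'+x^2\ln\frac\eta2\Bigg],\qquad K=\lim_{\eta\to0}\Bigg[\int\limits_{|\epsilon|>\eta}\frac{\xi\,d\epsilon}{|\epsilon|}+2x\ln\eta\Bigg]. \tag{3}$$

With $G$ the Barnes function, we assign to each channel a charge and an amplitude:

$$\begin{aligned}q_0&=x_0-1,& A_0&=V_0^{-1}\,G(x_0)\,G(2-x_0)\,e^{K_0-J_0},\\ q_l&=x_l,& A_l&=G(1+x_l)\,G(1-x_l)\,e^{-J_l}\qquad(l\ge1).\end{aligned} \tag{4}$$

The exponent and the fugacity will turn out to be

$$2\alpha\equiv1+\gamma=\sum_lq_l^2,\qquad y=t\prod_lA_l^{1/2}. \tag{5}$$

Let $H_\pm$ be the second quantization of $h_\pm$ minus its ground-state energy. The two subtracted energies differ by $\int_{-\infty}^0\xi$. Dropping a constant, we therefore have

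$$H=H_0+\mu\,(d^\dagger d-\tfrac12)+tY,\qquad \mu=\epsilon_d+\sum_l\int_{-\infty}^0\xi_l\,d\epsilon,$$

where $Y=d^\dagger c_0+c_0^\dagger d$, and $H_0=\sum_lH_{l,\pm}$ for a filled or empty level. We define $Z=\mathrm{Tr}\,e^{-\beta H}/\prod_l\mathrm{Tr}\,e^{-\beta H_{l,-}}$ and $E_g=-\lim_{\beta\to\infty}\beta^{-1}\ln Z$.

Expanding in $t$ gives a sum over histories $\nu(\tau)\in\{0,1\}$ of the level, with mean occupation $\bar\nu$:

$$Z=\sum_{n\ge0}t^{2n}\sum_{\nu(0)=0,1}\ \int\limits_{0<\tau_1<\dots<\tau_{2n}<\beta}d^{2n}\tau\;e^{-\beta\mu(\bar\nu-1/2)}\prod_lW_l, \tag{6}$$

$$W=\mathrm{Tr}\big[e^{-r_{2n}H_-}O^\dagger\cdots e^{-r_2H_-}O^\dagger e^{-r_1H_+}O\big]\big/\mathrm{Tr}\,e^{-\beta H_-}.$$

The $r_j$ are the intervals between flips on the time circle, starting with a filled one. The operator $O$ is $c_0$ for $l=0$ and $1$ otherwise. We shall prove two statements.

**(A)** For all $V_l>0$ and any fixed distinct $s_j=\tau_j/\beta$, as $\beta\to\infty$,

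$$W_l=A_l^{\,n}\prod_{i<j}\Big[\frac\beta\pi\sin\pi(s_j-s_i)\Big]^{(-1)^{i+j}q_l^2}\,[1+o(1)]. \tag{7}$$

**(B)** Let $\gamma<0$ and $T_0=y^{1/(1-\alpha)}$. As $t\to0$ with $\beta T_0$ and $\mu/T_0$ fixed, $Z$ converges to

$$Z_{\rm CG}=\sum_{n\ge0}y^{2n}\sum_{\nu(0)}\int d^{2n}\tau\;e^{-\beta\mu(\bar\nu-1/2)}\prod_{i<j}\Big[\frac\beta\pi\sin\frac{\pi(\tau_j-\tau_i)}\beta\Big]^{(-1)^{i+j}(1+\gamma)}. \tag{8}$$

Moreover, $E_g/T_0$ converges to the corresponding quantity of the gas. The ground-state occupation converges wherever the limiting energy is differentiable in $\mu$.

For identical channels, $\gamma<0$ means $Nx<2$. Thus (B) covers every repulsion for one or two channels.

First, we replace each band by a finite one. Fix $\Delta_0$ so that $\xi$ stays away from $0$ and $1$ on $[-2\Delta_0,2\Delta_0]$, and let $\Delta\le\Delta_0$. In each cell $[(p-\frac12)\Delta,(p+\frac12)\Delta]$, with $p$ half-integer, replace $\xi$ by the indicator of the interval $[a_p,b_p]$ having the same mass and center of mass. This interval lies in the cell because $0\le\xi\le1$. The resulting function $\xi_\Delta$ gives

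$$D_\Delta(z)=\prod_p\frac{z-b_p}{z-a_p}=1-V\sum_p\frac{u_p^2}{z-a_p},\qquad\sum_pu_p^2=1,$$

after common factors are cancelled.

This describes a finite band in which $h_-$ has levels $a_p$, $h_+$ has levels $b_p$, and $u_p=\langle a_p|\phi\rangle$. The quantities $V=\int\xi$, $\langle\phi|h|\phi\rangle$ and $\mu$ are unchanged, since they depend only on the matched moments. We have $|a_p|,|b_p|\ge|p|\Delta/C$. For fixed $p$ and $\Delta\to0$,

$$a_p/\Delta\to p-x/2,\qquad b_p/\Delta\to p+x/2. \tag{9}$$

To estimate the error, write a finite band as

$$\hat h=\epsilon_0c^\dagger c+\sum_k\big[\epsilon_kf_k^\dagger f_k+\lambda_k(c^\dagger f_k+f_k^\dagger c)\big],\qquad g(z)=z-\epsilon_0-\sum_k\frac{\lambda_k^2}{z-\epsilon_k}.$$

Let $U$ be any even Hermitian operator that involves this channel only through $c$. On odd operators use the scalar product $(X,X')=\langle\{X^\dagger,X'\}\rangle$ in the thermal state of $\hat h+U$. Then $\mathcal LX=[X,\hat h+U]$ is Hermitian, and $c$ and the $f_k$ are orthonormal.

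With $X=(z-\mathcal L)^{-1}c$, the full Green function is $\mathcal G_U=(c,X)$. From $\mathcal Lf_k=\epsilon_kf_k+\lambda_kc$ we get $(f_k,X)=\lambda_k\mathcal G_U/(z-\epsilon_k)$. For $\mathrm{Im}\,z>0$, Bessel's inequality now gives the causality bound

$$-\mathrm{Im}\,\mathcal G_U=\mathrm{Im}\,z\;(X,X)\ge|\mathcal G_U|^2\,\mathrm{Im}\,g .$$

Hence $\mathcal G_U$ lies in a disc of diameter $1/\mathrm{Im}\,g$ that does not depend on $U$.

Take two bands with the same $\epsilon_0$, and attach both sets of modes with couplings $\sqrt{1-s}\,\lambda_k$ and $\sqrt s\,\lambda'_k$. Then $g_s=(1-s)g+sg'$. The formula for $(f_k,X)$ expresses $\langle c^\dagger f_k\rangle$ as a Matsubara sum, which yields

$$\partial_s\ln\mathrm{Tr}\,e^{-\beta(\hat h+U)}=\sum_\omega(g'-g)(i\omega)\,\mathcal G_U(i\omega).$$

Now $\ln Z$ is a difference of two such logarithms, and both Green functions lie in the same disc. Since $\int_0^1ds/\mathrm{Im}\,g_s\le(\mathrm{Im}\,g\,\mathrm{Im}\,g')^{-1/2}$,

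$$|\ln Z-\ln Z'|\le2\sum_{\omega>0}\frac{|g-g'|}{\sqrt{\mathrm{Im}\,g\;\mathrm{Im}\,g'}}=2\sum_{\omega>0}\frac{2\,|\sinh\frac12\ln(D/D')|}{\sqrt{\sin\arg D\;\sin\arg D'}}. \tag{10}$$

The equality holds because the summand is invariant under the real Möbius map $g\mapsto D$.

We apply this to $D$ and $D_\Delta$. For $\omega\ge\Delta$, the two matched moments give $|\ln(D_\Delta/D)|\le C\Delta^2/[\omega^2(1+\omega)]$. Both sines exceed $1/[C(1+\omega)]$, because $\arg D$ is the Poisson integral of $\xi$. The summand is therefore at most $C(\Delta/\omega)^2$. For $\omega<\Delta$, both logarithms are bounded and the sines exceed $1/C$ and $\omega/C\Delta$, so the summand is at most $C(\Delta/\omega)^{1/2}$.

Summing over frequencies, and changing one channel at a time, we find with $\kappa=\beta\Delta$

$$|\ln Z-\ln Z_\Delta|\le C\min(\kappa,\kappa^2),\qquad|E_g-E_{g,\Delta}|\le C\Delta. \tag{11}$$

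These bounds are uniform in $t$, $\mu$ and $\beta$. They also hold for a single screening channel, with $Y$ the Pauli matrix that flips the level.

Next, we compute the matrix elements of $O$ between low-lying states. By (9), both Fock spaces become that of a chiral fermion $\chi_p$, with charge $Q$ and density modes $j_k=\sum_p\chi_p^\dagger\chi_{p+k}$. In this limit

$$H_\pm/\Delta\to\sum_{k>0}j_{-k}j_k+\tfrac12(Q\pm x/2)^2-x^2/8 .$$

We claim that between any two fixed eigenstates, with suitable signs of the orbitals,

$$\Delta^{-q^2/2}\,O\to\sqrt A\;\mathcal V_q,\qquad\mathcal V_q=e^{\,q\sum_{k>0}j_{-k}/k}\;e^{-q\sum_{k>0}j_k/k}. \tag{12}$$

For $l=0$, $\mathcal V_q$ also includes the Klein factor that lowers $Q$ by one.

The one-particle overlaps are $\langle b_p|a_{p'}\rangle=Vv_pu_{p'}/(b_p-a_{p'})$, where $v_p=\langle b_p|\phi\rangle$. Here $Vu_p^2=|\mathrm{Res}_{a_p}D_\Delta|$ and $Vv_p^2=|\mathrm{Res}_{b_p}D_\Delta^{-1}|$. Factor $D_\Delta=D_<D_>$ according to the sign of $p$. Cauchy's determinant gives the overlap of the two ground states:

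$$\langle\Omega_+|\Omega_-\rangle^2=\prod_{p<0}\frac{D_>(a_p)}{D_>(b_p)}=\exp\Big[-\iint_{\epsilon<0<\epsilon'}\frac{\xi_\Delta(\epsilon)\,\xi_\Delta(\epsilon')}{(\epsilon'-\epsilon)^2}\,d\epsilon\,d\epsilon'\Big].$$

Replace $\xi_\Delta$ by $\xi$ in every pair of cells except the pair in which both cells touch the Fermi level. By moment matching, the pair $(p,p')$ changes the integral by $O(|p-p'|^{-4})$, which is summable. Each such change, and the excluded pair itself, has a limit depending only on $x$. The integral therefore equals $J-x^2\ln\Delta$, plus a function of $x$ alone, plus $o(1)$.

That function is fixed by the example $\xi=x$ on $[-M\Delta,M\Delta]$. There $J=x^2\ln(M\Delta/2)$, and the squared overlap is

$$\prod_{m=1}^{2M-1}\Big(1-\frac{x^2}{m^2}\Big)^{\min(m,\,2M-m)}\simeq G(1+x)\,G(1-x)\,(2/M)^{x^2},$$

by the Weierstrass product for $G$. Here and below, $\simeq$ means that the ratio tends to one. Thus, in general,

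$$\langle\Omega_+|\Omega_-\rangle^2\simeq G(1+x)\,G(1-x)\,e^{-J}\Delta^{x^2}. \tag{13}$$

The same argument applies to $R=D_</D_>$, with errors $O(|p|^{-3})$ per cell. It gives, locally uniformly away from zeros and poles,

$$R(\Delta z)\simeq e^{-K}\Delta^{2x}\,\frac{\Gamma(\frac{1+x}2+z)\,\Gamma(\frac{1+x}2-z)}{\Gamma(\frac{1-x}2+z)\,\Gamma(\frac{1-x}2-z)}. \tag{14}$$

Excited states are treated with Wick's theorem between $\langle\Omega_+|$ and $|\Omega_-\rangle$. Let $\Pi$ project onto the span of the occupied $|a_p\rangle$ along the span of the empty $|b_p\rangle$. The normalized contraction of $c^\dagger(f)c(k)$ is $\langle k|\Pi|f\rangle$. The creation operators that occur have labels $f\in\{a_{p>0},b_{p<0}\}$, the zeros of $R$. The annihilation operators have labels $k\in\{a_{p<0},b_{p>0}\}$, its poles. Denote by $S(f,k)$ the ordered contraction, with $b$ operators on the left, $a$ operators on the right, and $c=c(\phi)$ or $c^\dagger$ between them.

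From $(1-\Pi)h_-\Pi=0$ and $\Pi h_+(1-\Pi)=0$ we get $[h_-,\Pi]=V\,\Pi|\phi\rangle\langle\phi|(1-\Pi)$. For all four kinds of pairs $(f,k)$, its matrix elements give

$$S(f,k)=\frac{V\,S(f,\phi)\,S(\phi,k)}{\epsilon_f-\epsilon_k}. \tag{15}$$

Furthermore $\Pi|\phi\rangle=\sum_{p<0}u_p|a_p\rangle/D_>(a_p)$. Indeed, by the partial fractions of $D_<$, the difference between $|\phi\rangle$ and this vector has overlap $v_pD_<(b_p)$ with $|b_p\rangle$, which vanishes for $p<0$. These formulas, and their counterparts under $a\leftrightarrow b$, give

$$VS(\phi,k)^2=|\mathrm{Res}_kR|,\qquad VS(f,\phi)^2=|\mathrm{Res}_fR^{-1}|. \tag{16}$$

Let $|\epsilon_f|/\Delta\to m+\frac{1-x}2$ and $|\epsilon_k|/\Delta\to m'+\frac{1+x}2$. Then (14)–(16) yield

$$S(f,k)\simeq\pm\,x\,\frac{(1-x)_m}{m!}\,\frac{(1+x)_{m'}}{m'!}\,\frac\Delta{\epsilon_f-\epsilon_k}, \tag{17}$$

with $(\cdot)_m$ the rising factorial. The sign factorizes in $f$ and $k$, so it can be absorbed into the orbitals.

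The operator $\mathcal V_x$ also obeys Wick's theorem. The contraction of $\sum_p\chi_p^\dagger w^{p-1/2}$ with $\Psi(z)=\sum_p\chi_pz^{-p-1/2}$ is $\varphi(w)/[(w-z)\varphi(z)]$. Here $\varphi(w)=(1-w)^x$ for a field on the right of $\mathcal V_x$, and $\varphi(w)=(1-1/w)^x$ for a field on its left.

Apply $w\partial_w+z\partial_z+1$ to this function, adding $x$ to the operator if $w$ is on the left and $-x$ if $z$ is. This multiplies each coefficient by the limit of $(\epsilon_f-\epsilon_k)/\Delta$, and the result is $-x\varphi(w)/[(1-w)(1-z)\varphi(z)]$. Its binomial expansion reproduces (17). Together with (13), this proves (12) for the screening channels.

For the hybridizing channel, (15) shows that the contractions of $c$ are proportional to those of $\chi_p$, placed on the left, as $p\to\infty$. The matrix elements of $\Psi(z)\mathcal V_x$ are $(1-1/z)^{-x}$ times Laurent polynomials, whose values at $z=1$ are the matrix elements of $\mathcal V_{x-1}$. These values govern the large-$p$ coefficients, so the limit of $c$ is proportional to $\mathcal V_{x-1}$. The constant follows from the state with one hole at $b_{-1/2}$, for which (14) and (16) give

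$$S(b_{-1/2},\phi)^2\simeq V^{-1}e^K\Delta^{1-2x}\,\Gamma(1-x)/\Gamma(x).$$

Multiplying by (13) gives $A_0\Delta^{(1-x)^2}$, which completes the proof of (12).

Now we control the high-energy states. Let $P_E$ project onto $H_0\le E$ in the discretized model. We claim that for $\alpha<\frac12$

$$\|P_EYP_E\|\le CE^\alpha\qquad\text{for all }E\ge\Delta, \tag{18}$$

with $C$ independent of $\Delta$. The proof applies to the full model when $\gamma<0$. It also applies to each channel separately, with $\alpha=q^2/2$, since $|q|<1$.

Put $\mathcal N_\Delta(E)=\|(H_0+E)^{-1/2}Y(H_0+E)^{-1/2}\|$. The sign of $Y$ can be reversed by a unitary commuting with $H_0$. Hence, at $\mu=0$, the conditions $|t|\mathcal N_\Delta(E)\le1$ and $E_{g,\Delta}\ge-E$ are equivalent.

For $\Delta\le E\le\Delta_0$, choose $t=1/\mathcal N_E(E)$. The model with spacing $E$ then has ground-state energy at least $-E$, and (11) gives $E_{g,\Delta}\ge-CE$. Since $H_0+CE\le C(H_0+E)$, we conclude that

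$$\mathcal N_\Delta(E)\le C\,\mathcal N_E(E). \tag{19}$$

Take $E=M\Delta$ and split $Y$ into $P_EYP_E$ and a remainder. The first part involves a bounded number of states, so by (12) its norm is at most $C_M\Delta^\alpha$. The operator $(H_0+E)^{1/2}(H_0+\Delta)^{-1/2}$ is bounded by $\sqrt M$, and by $\sqrt2$ on the range of $1-P_E$. Therefore

$$\mathcal N_\Delta(\Delta)\le C_M\Delta^{\alpha-1}+2\sqrt{2M}\;\mathcal N_\Delta(M\Delta).$$

By (19), the function $F(\Delta)=\Delta^{1-\alpha}\mathcal N_\Delta(\Delta)$ obeys

$$F(\Delta)\le C_M+C\,M^{\alpha-1/2}\,F(M\Delta). \tag{20}$$

Choose $M$ so that $CM^{\alpha-1/2}\le\frac12$. Because $\|Y\|\le1$, $F$ is bounded on $[\Delta_0/M,\Delta_0]$, and (20) then bounds it for all smaller $\Delta$. Using (19) again, $\mathcal N_\Delta(E)\le CE^{\alpha-1}$. This gives (18) for $E\le\Delta_0$, and for larger $E$ the bound is trivial.

We can now sum the partition function. Fix $\kappa$ and set $\Delta=\kappa/\beta$. Writing $e^{-rH_0}=\int_0^\infty re^{-rE}P_E\,dE$, we get from (18)

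$$\|e^{-rH_0/4}\,Y\,e^{-r'H_0/4}\|\le C_\kappa\min(r,r')^{-\alpha},\qquad r,r'\le\beta.$$

In the traces (6), attach a quarter of each propagator to each adjacent flip. Hölder's inequality bounds the remaining halves by $\mathrm{Tr}\,e^{-\beta H_0/2}\le C_\kappa$. Thus

$$\beta^{2n\alpha}\,\Big|\prod_lW_{l,\Delta}\Big|\le C_\kappa^{2n+1}\prod_{j=1}^{2n}(r_j/\beta)^{-2\alpha}. \tag{21}$$

The same estimate shows that, at fixed $s_j$, intermediate states above $M\Delta$ contribute an amount that vanishes as $M\to\infty$, uniformly in $\beta$. We may therefore insert (12). The resulting trace of vertex operators is Gaussian, and Jacobi's imaginary transformation brings it to the form

$$W_\Delta\simeq A^n\prod_{i<j}\Big[\frac\beta\pi\sin\pi(s_j-s_i)\;e^{\vartheta(s_j-s_i)}\Big]^{(-1)^{i+j}q^2}\ \frac{\sum_Qe^{-\kappa(Q-x/2+q\bar\nu)^2/2}}{\sum_Qe^{-\kappa(Q-x/2)^2/2}}, \tag{22}$$

$$e^{\vartheta(s)}=\prod_{m\ge1}\frac{|1-e^{-4\pi^2m/\kappa+2\pi is}|^2}{(1-e^{-4\pi^2m/\kappa})^2}.$$

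Because the flips alternate,

$$\sum_{i<j}(-1)^{i+j}\vartheta(s_j-s_i)=-\tfrac12\int_0^1\!\!\int_0^1\nu(\beta s)\,\nu(\beta s')\,\vartheta''(s-s')\,ds\,ds'.$$

This identity and Poisson summation over $Q$ show that (22) differs from the Coulomb weight in (7) by a factor $1+O(e^{-2\pi^2/\kappa})$, uniformly in $n$ and the $s_j$.

For $\gamma<0$, the integral of (21) over the $s_j$ is at most $C_\kappa^{2n+1}\Gamma(1-2\alpha)^{2n}/\Gamma(2n(1-2\alpha))$. This is summable against $(t\beta^{1-\alpha})^{2n}$. Dominated convergence gives

$$Z_\Delta\to Z_{\rm CG}\,[1+O(e^{-2\pi^2/\kappa})].$$

Using (11) and letting $\kappa\to0$ proves (8).

For the ground state, take $\Delta=\delta T_0$ and $\beta\ge1/\Delta$. Since $E_{g,\Delta}\le0$, the bound just obtained gives

$$1\le\mathrm{Tr}\,e^{-\beta(H-E_{g,\Delta})}\le\mathrm{Tr}\,e^{-H/\Delta}\le C_\delta$$

at fixed $\mu/T_0$. With (11), this implies $|E_g+\beta^{-1}\ln Z|\le C\delta T_0+C_\delta/\beta$. As $\delta$ is arbitrary, the limits $t\to0$ and $\beta T_0\to\infty$ commute. The statement about the occupation follows from the concavity of $E_g$ in $\mu$. This proves (B).

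To prove (A), note that (22) holds for each channel at any repulsion. It remains to remove the discretization at fixed flip times. Constants may now depend on the $s_j$.

Use $\Delta_*=1/\beta$ as a reference band, whose weight $W_*$ is of exact order $\beta^{-nq^2}$ by (22). Passing to another band adds to the fermionic action a quadratic term with kernel $\delta g=g-g_*$. Hence

$$W=W_*\,\det(1+\delta g\,\mathcal G)\prod_\omega\frac{g_*+V/2}{g+V/2}, \tag{23}$$

where $\mathcal G_{\omega\omega'}=-\beta^{-1}\iint e^{i\omega\tau-i\omega'\tau'}\langle Tc(\tau)c^\dagger(\tau')\rangle$ is evaluated in the given history with the reference band. We show that $|\mathcal G_{\omega\omega'}|\le C/(1+|\omega|)$.

Between flips, $e^{i\omega\tau}c(\tau)=\partial_\tau[e^{i\omega\tau}\psi_\pm(\tau)]$. Here $\psi_-=\sum_pu_p\chi_p/(i\omega-a_p)$, and $\psi_+$ is the analogous sum with $v_p$ and $b_p$. The two time integrations leave a contact term $\{\psi_\pm,c^\dagger\}=1/(g_*\mp V/2)$, which obeys the bound. They also leave $\beta^{-1}$ times finitely many traces with one $\psi$ and one $\psi^\dagger$ placed next to flips.

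Split each $\psi$ into shells of one-particle energy $E\sim2^j\Delta_*$, $j\ge0$. The weight of $\phi$ in $[-E,E]$ is at most $2E/|g_*(iE)\mp V/2|\le CE$. The $j$th shell therefore has norm at most $C(2^j\Delta_*)^{-1/2}/(1+|\omega|)$. It changes the energy by at most $2^j\Delta_*$, so it raises the bound (18) on the adjacent flip by at most a factor $C2^{jq^2/2}$. The sum over $j$ converges because $q^2<1$. Each trace is thus at most $C\beta W_*/(1+|\omega|)$, as required.

By Hadamard's inequality, the determinant in (23) is then Lipschitz on bounded sets of the norm $\|\delta g\|=\sum_\omega|\delta g|/(1+|\omega|)$, uniformly in $\beta$. The product is Lipschitz as well, since $|g+V/2|\ge(1+|\omega|)/C$ for all the bands involved. For $\kappa\le1$, the estimates following (10) give $\|g-g_\Delta\|\le C\kappa^2$. Hence $|W-W_\Delta|\le C\kappa^2W_*$. Letting $\beta\to\infty$ and then $\kappa\to0$ in (22) proves (A).

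To draw the consequences, consider half-filled semi-infinite chains with unit hopping. For these,

$$\pi\xi(\epsilon)=\arg\Big(1-\tfrac14V^2+\tfrac i2V\sqrt{4-\epsilon^2}\Big),\qquad|\epsilon|<2.$$

When $V>2$, bound states add the region $\xi=1$ for $2<|\epsilon|<V/2+2/V$. At $V=2$ we have $\xi=\frac12$ throughout the band, so $J=0$ and $K=\ln2$. All amplitudes then coincide:

$$A_0=A_l=\mathcal B\equiv G(\tfrac12)\,G(\tfrac32)=0.64500\ldots,\qquad y=\mathcal B^{N/2}\,t,\qquad\alpha=N/8. \tag{24}$$

Known results for the gas can now be expressed in microscopic terms.

(i) For $\gamma<0$, the gas (8) is solved by integrability [13]. Its ground-state energy at $\mu=0$, and the scale defined by $1/T_K=-\pi\,\partial\langle d^\dagger d\rangle/\partial\mu|_{\mu=0}$, are

$$E_g=-\frac{\Gamma\big(\frac{1-2\alpha}{2-2\alpha}\big)}{\sqrt\pi\,\Gamma\big(\frac{2-3\alpha}{2-2\alpha}\big)}\,\big[\Gamma(1-\alpha)\,y\big]^{\frac1{1-\alpha}},\qquad T_K=\frac{2\,\Gamma\big(\frac{2-\alpha}{2-2\alpha}\big)}{\sqrt\pi\,\Gamma\big(\frac{3-2\alpha}{2-2\alpha}\big)}\,\big[\Gamma(1-\alpha)\,y\big]^{\frac1{1-\alpha}}. \tag{25}$$

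By (B), with $y$ from (5), these give the exact small-$t$ energy of the lattice model and the width of its limiting occupation curve.

(ii) Near $\gamma=1$, for particle-hole symmetric bands, the scaling equations [2,3] place the FL–non-FL boundary where $\gamma-1$ equals four times the dimensionless fugacity $y\tau^{1-\alpha}$. At $\gamma=1$ this quantity does not depend on the cutoff $\tau$, so (A) fixes the slope:

$$\gamma_c=1+4t\prod_lA_l^{1/2}+o(t). \tag{26}$$

For eight chains this reads $V_c=2+\frac{4\pi}3\mathcal B^4\,t+o(t)\approx2+0.725\,t$. Equation (26) relies on the usual scaling theory, which we have not proved. For $\gamma\ge0$, close pairs of flips make (8) divergent, and our proof covers the weights (7) but not their renormalized sum.

These results resolve the discrepancies mentioned at the beginning. For one chain at $V=2$, Eq. (25) gives $T_K=1.048\,t^{8/7}$, whereas Eqs. (27) and (28) of Ref. [6] give $1.036\,t^{8/7}$. The formula proposed there is thus not exact, although it is close enough to account for its agreement with numerical data.

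As $V\to\infty$, we have $K-2\ln(V/2)\to0$ and $J-\ln(V/4)\to0$. Therefore $A_0\to1$, while $A_l\simeq16/(\pi V^2)\simeq\pi^{-1}\cos^2(\pi x/2)$. At strong coupling the fugacity acquires one factor $\cos(\pi x/2)$ from each screening channel and none from the hybridizing channel. This explains the finding of Ref. [5] that such a factor is needed for $N=2$ but must be omitted for $N=1$.

Finally, consider the two-lead model at $V=2$, with hopping $t'$ to each lead and bias $V_b$. Each lead screens the tunneling from the other, so the weight of a pair of flips is $(\mathcal Bt')^2\tau^{-1/2}$. At the level of the golden rule, the large-bias current is $I=\sqrt{2\pi}\,(\mathcal Bt')^2V_b^{-1/2}$. Reference [8] defines its scale $T_B$ by the asymptote $I=\Gamma(\frac14)\,T_B^{3/2}V_b^{-1/2}/[16\sqrt\pi\,\Gamma(\frac34)]$. Equating the two,

$$T_B=\big[4\,\Gamma(\tfrac34)\,G(\tfrac12)\,G(\tfrac32)\,t'\big]^{4/3}=4.640\,t'^{\,4/3}. \tag{27}$$

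The published lattice fits for this coefficient are $4.65$ and $4.66$ [7,8], while the field-theory value quoted in Ref. [8] is $4.89$. The difference was tentatively attributed there to finite $t'$. Equation (27) shows that it comes from the lattice fugacity.

In conclusion, we have derived the Coulomb gas of the repulsive MCRL model with its exact fugacity. For $\gamma<0$ we have proved that it is the scaling limit of the fermionic model down to zero temperature.
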